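# A Quantified Constraint Problem with Infinitely Many Q-Cores

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *Q-core* was introduced by Madelaine and Martin as the counterpart of the classical core for the *quantified constraint satisfaction problem* (QCSP, for short). It is a minimal substructure of a template that defines the same problem. Whether it is unique up to isomorphism was left open. We show that it is not, already for a digraph with twelve vertices. We then prove that the minimal templates of a problem need not even be finitely many. There is a structure with 48 elements whose QCSP is defined by infinitely many pairwise non-isomorphic Q-cores, and the number of those with at most $k$ elements is exponential in $k$.

## 1 Introduction

A standard first step in the study of a constraint satisfaction problem is to replace its template by the *core* [5]. Among the finite structures that satisfy the same primitive positive sentences, exactly one is minimal up to isomorphism, and it embeds into all the others. Positive first-order logic without equality has a canonical minimal template too, the *U-X-core*, on which its complexity classification rests [6].

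Between these two logics lies *positive Horn logic* (pH, for short), which has both quantifiers and conjunction. Its model-checking problem over a fixed template $\mathcal A$ is QCSP($\mathcal A$). Chen, Madelaine, and Martin characterized the pairs of templates that define the same QCSP, by means of surjective homomorphisms from direct powers [4].

Madelaine and Martin then looked for a canonical template [7]. They observed that an equivalent structure of least cardinality need not be unique. They therefore defined a *Q-core* as an equivalent substructure that is minimal under inclusion, where tuples as well as elements may be deleted. They proved uniqueness for several classes, among them the Boolean and the unary structures, and left the general case open.

We answer this question in the negative. A first counterexample is a disjoint union of four directed cycles. That example leaves room for a weaker form of uniqueness, namely that every QCSP has a finite list of minimal templates. Our main result rules this out as well.

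> *There is a template with 48 elements that is equivalent to infinitely many pairwise non-isomorphic Q-cores.*

Hence no function of the size of a template bounds the size of the Q-cores equivalent to it. Moreover, there are arbitrarily large templates with $k$ elements that have one Q-core with 48 elements and another with $k/48$.

The proof has two steps. We first build arbitrarily large structures, called *lassos*, that are all equivalent and from which no element can be removed. An element is kept in a lasso by a *false* sentence, of which it is the only counterexample, and its presence makes the next element necessary.

We then protect the tuples. Every pair of elements receives private Skolem witnesses for one true sentence, and a tuple is recorded by a coincidence between two of these witnesses. Such a coincidence cannot be removed without falsifying the sentence. Since witnesses can be computed coordinatewise in a power, the encoding preserves equivalence.

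*Related works.* The closest works are [4] and [7]. We use the easy direction of the containment theorem of [4], as well as its device of indexing the coordinates of a power by assignments. Powers of directed cycles appear in [7], in a lower bound for the exponent in that theorem. Tagging the values of Skolem functions to keep them apart in a finite domain is a known technique. It is used for Strategy Logic by Mogavero, Murano, Perelli, and Vardi [8], and for quantified conjunctive queries by Bova and Mogavero [2]. Those papers, like that of Chandra and Merlin in the unquantified case [3], compare sentences, whereas we compare templates. Cores of infinite structures can also fail to be unique [1], but all our structures are finite.

The paper is self-contained. The sections give the constructions and the ideas behind them, and the proofs are in the appendices.

## 2 Preliminaries

A *structure*, or *template*, $\mathcal A$ consists of a finite non-empty domain $A$ and a relation $Q^{\mathcal A}$ for every symbol $Q$ of a finite signature. All symbols in this paper are binary. A structure $\mathcal B$ is a *substructure* of $\mathcal A$ if $B\subseteq A$ and $Q^{\mathcal B}\subseteq Q^{\mathcal A}$, for all $Q$. It is *induced*, and denoted by $\mathcal A[B]$, if $Q^{\mathcal B}=Q^{\mathcal A}\cap B^2$, for all $Q$.

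A *homomorphism* is a map between domains that preserves every relation. In a *product* of structures, a relation holds iff it holds in every coordinate. A *power* of $\mathcal A$ is a product of finitely many copies of $\mathcal A$, at least one.

A *pH formula* is built from relational atoms by $\wedge$, $\exists$, and $\forall$. Two structures are *equivalent*, in symbols $\mathcal A\equiv\mathcal B$, if they satisfy the same pH sentences, i.e., if QCSP($\mathcal A$) = QCSP($\mathcal B$). The following classical fact is our only tool for proving equivalence (see [4], which also proves a converse).

**Lemma 1 (Transfer).** *A pH sentence that holds in all factors of a product holds in the product. A pH sentence that holds in $\mathcal A$ holds in every structure onto which $\mathcal A$ maps homomorphically. Consequently, $\mathcal A\equiv\mathcal B$ whenever each of the two structures is a surjective homomorphic image of a power of the other.*

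The lemma remains true if equality atoms are allowed. All our inequivalences are witnessed by equality-free sentences, so our results hold under both conventions.

## 3 Q-Cores

We now recall the central notion of the paper.

**Definition 1 (Q-Cores [7]).** A *Q-core of* $\mathcal A$ is a substructure $\mathcal B$ of $\mathcal A$ such that $\mathcal B\equiv\mathcal A$ and no proper substructure of $\mathcal B$ is equivalent to $\mathcal A$. A structure is *a Q-core* if it is a Q-core of itself.

For a finite set $L$ of positive integers, let $\mathcal C_L$ be the disjoint union of one directed cycle of each length in $L$. If a loop is present, the only further information visible to pH sentences is the least common multiple of the lengths.

**Theorem 1 (Q-Cores of Cycles).** *Let $1\in L$. The Q-cores of $\mathcal C_L$ are exactly the digraphs $\mathcal C_M$, where $M\subseteq L$ is minimal subject to $1\in M$ and $\operatorname{lcm}M=\operatorname{lcm}L$.*

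**Example 1 (Two Q-Cores).** The digraph $\mathcal C_{\{1,2,3,6\}}$ has twelve vertices. Its Q-cores are $\mathcal C_{\{1,6\}}$, with seven vertices, and $\mathcal C_{\{1,2,3\}}$, with six.

This settles the uniqueness question. The rest of the paper is devoted to the infinite family.

## 4 Lassos

In this section we consider only the deletion of elements. The signature is $\{I,S,N,E\}$.

**Definition 2 (Lassos).** Let $n\ge1$, $V_n=\{0,\dots,n\}$, and $s(y)=\min(y+1,n)$, for $y\in V_n$. Let $D\subseteq V_n^2$ contain no pair $(x,x)$. The *lasso* $\mathcal L_{n,D}$ has domain $V_n\cup\{\alpha,\omega\}$ and the following relations:

1. $I$ contains only $(0,0)$;
2. $S$ contains the pairs $(\alpha,x)$ and $(x,\omega)$, for all elements $x$, and the pairs $(y,s(y))$, for $y\in V_n$;
3. $N$ contains all pairs *except* $(s(y),y)$, for $y\in V_n$, and $(x,\omega)$, for $x\in V_n\setminus\{0\}$;
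4. $E$ contains all pairs *except* those in $V_n^2\setminus D$.

Intuitively, $I$ marks the start of an $S$-path, and each vertex of this path is $N$-related to all of its vertices except its $S$-predecessors. The source $\alpha$ and the sink $\omega$ hide the length of the path. The relation $E$ only serves to produce many lassos of each size.

**Lemma 2 (Lasso Equivalence).** *For all lassos $\mathcal L$ and $\mathcal L'$, there is a surjective homomorphism from a power of $\mathcal L$ onto $\mathcal L'$ that maps $(\alpha,\dots,\alpha)$ to $\alpha$. In particular, all lassos are equivalent.*

Although its length is invisible, the path cannot be shortened. For $j\ge0$, consider the sentence

$$\theta_j=\forall x\,\exists y_0\cdots\exists y_j\;\Big(I(y_0,y_0)\wedge\bigwedge_{i<j}S(y_i,y_{i+1})\wedge N(x,y_j)\Big).$$

If $j<n$, this sentence is false in $\mathcal L_{n,D}$, and its only counterexample is $x=j+1$. So an equivalent induced substructure that contains $0,\dots,j$ has to contain $j+1$.

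**Lemma 3 (Lasso Minimality).** *No proper induced substructure of a lasso is equivalent to it.*

This argument breaks down once tuples can be deleted. For instance, removing $(j,j+1)$ from $S$ cuts the path while keeping the counterexample to $\theta_j$. The next section makes such deletions impossible.

## 5 Witness Encoding

The following construction applies to every structure $\mathcal G$, over any signature $\sigma$ of binary symbols, with a distinguished element $\alpha$.

**Definition 3 (Witness Encoding).** The *encoding* $\widehat{\mathcal G}$ has three disjoint kinds of elements:

1. the *plain* elements, i.e., those of $G\setminus\{\alpha\}$;
2. a *cell* $\langle x,y\rangle$, for all $x,y\in G$;
3. a *stub* $\langle x,y,Q\rangle$, for all $Q\in\sigma$ and $(x,y)\in G^2\setminus Q^{\mathcal G}$.

The map $\pi$ from these elements onto $G$ fixes the plain elements and sends all cells and stubs to $\alpha$. Let $w_Q(x,y)$ be the cell $\langle x,y\rangle$ if $(x,y)\in Q^{\mathcal G}$, and the stub $\langle x,y,Q\rangle$ otherwise. The relations of $\widehat{\mathcal G}$ are

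$$\begin{aligned}
\mathit{Lft}&=\{(\langle x,y\rangle,u):\pi(u)=x\},\\
\mathit{Rgt}&=\{(\langle x,y\rangle,u):\pi(u)=y\},\\
T_Q&=\{(\langle x,y\rangle,w_Q(x,y)):x,y\in G\},\qquad\text{for }Q\in\sigma.
\end{aligned}$$

Intuitively, a tuple of $Q$ becomes a $T_Q$-loop on its cell, and a missing tuple becomes a $T_Q$-arc to a private stub. Universal quantifiers also range over cells and stubs, so we let these act as copies of $\alpha$.

The encoding satisfies the sentence

$$\tau=\forall u\,\forall v\,\exists c\,\exists (z_Q)_{Q\in\sigma}\;\Big(\mathit{Lft}(c,u)\wedge\mathit{Rgt}(c,v)\wedge\bigwedge_{Q\in\sigma}T_Q(c,z_Q)\Big).$$

Its witnesses are unique, namely $c=\langle\pi u,\pi v\rangle$ and $z_Q=w_Q(\pi u,\pi v)$. Each witness also determines the pair of $G$ it belongs to. This allows us to carry surjections from powers over to the encodings.

**Lemma 4 (Lifting).** *Let $g:\mathcal G^r\to\mathcal H$ be a surjective homomorphism that maps $(\alpha,\dots,\alpha)$ to the distinguished element of $\mathcal H$. Then there is a surjective homomorphism $\widehat{\mathcal G}^{\,r}\to\widehat{\mathcal H}$.*

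For the opposite passage, let $\widehat\varphi$ be obtained from a pH formula $\varphi$ over $\sigma$ by replacing every atom $Q(u,v)$ with

$$\exists c\,\big(\mathit{Lft}(c,u)\wedge\mathit{Rgt}(c,v)\wedge T_Q(c,c)\big),$$

where $c$ is a fresh variable. A substructure that satisfies $\tau$ cannot lose a $T_Q$-loop that it needs as a witness. It therefore behaves as an *induced* substructure of $\mathcal G$.

**Lemma 5 (Decoding).** *Let $\mathcal X$ be a substructure of $\widehat{\mathcal G}$ that satisfies $\tau$. Then, for every pH sentence $\varphi$ over $\sigma$, it holds that $\mathcal X\models\widehat\varphi$ iff $\mathcal G[\pi(X)]\models\varphi$.*

**Theorem 2 (Encoding Properties).**

1. *If no proper induced substructure of $\mathcal G$ is equivalent to $\mathcal G$, then $\widehat{\mathcal G}$ is a Q-core.*
2. *If $\widehat{\mathcal G}$ and $\widehat{\mathcal H}$ are isomorphic, then so are $\mathcal G$ and $\mathcal H$.*

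## 6 Infinitely Many Q-Cores

We finally combine the two constructions. Every lasso is encoded with $\alpha$ as its distinguished element, which gives a structure with six binary relations. Let $\mathcal B$ be the encoding of $\mathcal L_{1,\emptyset}$.

**Theorem 3 (Infinitely Many Q-Cores).** *The template $\mathcal B$ is a Q-core with 48 elements. For every $n\ge1$, there are $2^{n(n+1)}$ pairwise non-isomorphic Q-cores equivalent to $\mathcal B$, each with at least $(n+3)^2$ and at most $6(n+3)^2$ elements.*

In particular, at least $2^{k/6-O(\sqrt k)}$ non-isomorphic Q-cores with at most $k$ elements define QCSP($\mathcal B$). Any finitely many of them occur together inside one template.

**Corollary 1 (Q-Cores of One Template).**

1. *For every $\ell$, some template equivalent to $\mathcal B$ has $\ell$ pairwise non-isomorphic Q-cores, all of them induced substructures.*
2. *For arbitrarily large $k$, some template with $k$ elements has a Q-core with 48 elements and another with $k/48$ elements.*

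Theorem 1 needs a single binary relation, while Theorem 3 uses six. We do not know whether a digraph can be equivalent to infinitely many Q-cores.

## References

[1] M. Bodirsky. Cores of countably categorical structures. *Logical Methods in Computer Science* 3(1), 2007.

[2] S. Bova and F. Mogavero. Herbrand property, finite quasi-Herbrand models, and a Chandra–Merlin theorem for quantified conjunctive queries. *LICS*, 2017.

[3] A. K. Chandra and P. M. Merlin. Optimal implementation of conjunctive queries in relational data bases. *STOC*, 1977.

[4] H. Chen, F. Madelaine, and B. Martin. Quantified constraints and containment problems. *LICS*, 2008. Full version in *Logical Methods in Computer Science* 11(3), 2015, arXiv:1310.1016.

[5] P. Hell and J. Nešetřil. The core of a graph. *Discrete Mathematics* 109, 1992.

[6] F. Madelaine and B. Martin. A tetrachotomy for positive first-order logic without equality. *LICS*, 2011.

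[7] F. Madelaine and B. Martin. Containment, equivalence and coreness from CSP to QCSP and beyond. *CP*, 2012, arXiv:1204.5981.

[8] F. Mogavero, A. Murano, G. Perelli, and M. Y. Vardi. A decidable fragment of Strategy Logic. arXiv preprint, 2012.

## A Proofs of Sections 2 and 3

**Proof of Lemma 1.** We prove the first two statements for formulas with free variables, by induction on the formula.

Suppose that a formula holds in every coordinate of an assignment into a product. Then it holds in the product. Atoms and conjunctions are immediate. Existential witnesses are chosen coordinatewise, and a value of a universal variable is split into its coordinates.

Now let $h$ be a surjective homomorphism, and suppose that a formula holds at $\bar a$. Then it holds at $h(\bar a)$. Atoms and conjunctions are again immediate. Existential witnesses are mapped by $h$, and a value of a universal variable is replaced by one of its preimages.

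The last statement follows from the first two. ∎

**Proof of Theorem 1.** We first show that, if $1\in M\cap M'$, then $\mathcal C_M\equiv\mathcal C_{M'}$ iff $\operatorname{lcm}M=\operatorname{lcm}M'$.

*[Only if].* The pH sentence stating that every vertex lies on a closed walk of length $k$ holds in $\mathcal C_M$ iff $\operatorname{lcm}M$ divides $k$.

*[If].* Let $\ell$ be the common value. If $\ell=1$, the two digraphs coincide. Otherwise, let $o$ be the loop vertex of $\mathcal C_M$, let $b$ be another vertex, and let $\bar a$ list one vertex from each cycle. For $1\le i\le|M'|$, extend $\bar a$ by $|M'|$ coordinates, with $b$ in the $i$-th of them and $o$ in the others.

The power $\mathcal C_M^{|M|+|M'|}$ is a disjoint union of cycles, and each of the extended tuples lies on a cycle of length $\ell$. These cycles are distinct, since the set of coordinates equal to $o$ is constant along a cycle. Wind the $i$-th of them around the $i$-th cycle of $\mathcal C_{M'}$, whose length divides $\ell$. Send every other cycle to the loop. This is a surjective homomorphism. By symmetry and Lemma 1, the two digraphs are equivalent.

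Now let $\mathcal X$ be a substructure of $\mathcal C_L$ equivalent to it. Every vertex of $\mathcal X$ must have an outgoing arc, so $\mathcal X=\mathcal C_M$ for some $M\subseteq L$. There must be a loop, so $1\in M$. Thus the equivalent substructures are exactly the $\mathcal C_M$ with $1\in M\subseteq L$ and $\operatorname{lcm}M=\operatorname{lcm}L$, and the statement follows. ∎

## B Proofs of Section 4

**Proof of Lemma 2.** Let $\mathcal L=\mathcal L_{n,D}$ and $\mathcal L'=\mathcal L_{m,D'}$, with successor functions $s$ and $s'$, respectively. Let $C$ be the set of maps $c:V_m\to V_n$ with $c(0)=0$, and consider the power $\mathcal L^C$. We single out two kinds of tuples.

- The *root* of $x\in V_m$ is the tuple $e(x)=(c(x))_{c\in C}$.
- A tuple $t$ is a *shadow* if there are $y\in V_m$ and $k\ge1$ such that $t_c\in\{s^k(c(y)),\omega\}$, for all $c\in C$.

Distinct vertices have distinct roots. Indeed, one of the two is non-zero, and some $c\in C$ sends it to $1$ and all other vertices to $0$.

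No root is a shadow. At the coordinate $c_0$ that is constantly $0$, every root has value $0$, while a shadow has a positive value or $\omega$.

We can therefore define

$$g(t)=\begin{cases}x&\text{if }t=e(x),\\ \omega&\text{if }t\text{ is a shadow},\\ \alpha&\text{otherwise.}\end{cases}$$

The constant tuple $\omega$ is a shadow, and the constant tuple $\alpha$ is neither a root nor a shadow. So $g$ is surjective and has the required value on $(\alpha,\dots,\alpha)$. It remains to check the four relations.

*[Relation $I$].* Its only pair in the power is $(e(0),e(0))$, which is mapped to $(0,0)$.

*[Relation $S$].* Let $(t,t')\in S$. If $g(t)=\alpha$, the image pair is in $S$. Otherwise, $t$ is a root or a shadow, so there are $y\in V_m$ and $k\ge0$ with $t_c\in\{s^k(c(y)),\omega\}$, for all $c$.

In $\mathcal L$, the $S$-successors of $z\in V_n$ are $s(z)$ and $\omega$, and the only $S$-successor of $\omega$ is $\omega$. Hence $t'_c\in\{s^{k+1}(c(y)),\omega\}$, for all $c$. Thus $t'$ is a shadow, $g(t')=\omega$, and the image pair is in $S$.

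*[Relation $N$].* Suppose that $(g(t),g(t'))\notin N$. We find a coordinate $c$ with $(t_c,t'_c)\notin N$.

Since $s'$ never takes the value $0$, we have $t=e(x)$ for some $x\in V_m\setminus\{0\}$. Moreover, $t'$ is a root or a shadow. So there are $y\in V_m$ and $k\ge0$ with $t'_c\in\{s^k(c(y)),\omega\}$, for all $c$.

Let $j=s^{k+1}(0)$ if $y=0$, and $j=n$ otherwise. Let $c\in C$ send every non-zero vertex to $j$. In both cases,

$$t_c=j=s\big(s^k(c(y))\big)\ge1,$$

where for $y\ne0$ we use $s(n)=n$. Hence $(t_c,t'_c)$ is either of the form $(s(z),z)$ or equal to $(j,\omega)$ with $j\ne0$. Neither pair is in $N$.

*[Relation $E$].* If $(g(t),g(t'))\notin E$, then $t$ and $t'$ are both roots. At the coordinate $c_0$ they form the pair $(0,0)$, which is not in $D$, and hence not in $E$.

So $g$ is a homomorphism. The equivalence follows by exchanging the two lassos and applying Lemma 1. ∎

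**Proof of Lemma 3.** Let $\mathcal L=\mathcal L_{n,D}$, and suppose that $\mathcal L[Y]\equiv\mathcal L$. We show that $Y$ contains every element.

First, the sentence $\exists y\,I(y,y)$ holds in $\mathcal L$, so $0\in Y$.

Next, suppose that $0,\dots,j\in Y$ and $j+1\notin Y$, for some $j<n$. Then $\theta_j$ holds in $\mathcal L[Y]$, with $y_i=i$ for all $i\le j$, because $j+1$ is the only element $x$ with $(x,j)\notin N$.

However, $\theta_j$ fails in $\mathcal L$. Indeed, an $S$-walk of length $j$ from $0$ ends in $j$ or in $\omega$, and neither $(j+1,j)$ nor $(j+1,\omega)$ is in $N$. This contradiction shows that $V_n\subseteq Y$.

Now consider the sentence

$$\exists y\,\exists z\,\big(I(y,y)\wedge S(y,z)\wedge S(z,z)\wedge N(z,z)\big).$$

It holds in $\mathcal L$ with $y=0$ and $z=\omega$. The only other candidate for $z$ is $1$. But $S(1,1)$ implies $s(1)=1$, and then $(1,1)\notin N$. Hence $\omega\in Y$.

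Finally, $\exists y\,\forall x\,S(y,x)$ holds in $\mathcal L$ with $y=\alpha$. Every other element has at most two $S$-successors, while $|Y|\ge n+2\ge3$. Hence $\alpha\in Y$. ∎

## C Proofs of Section 5

**Proof of Lemma 4.** We use the symbols $\alpha$, $\pi$, and $w_Q$ for both encodings, and apply $\pi$ to tuples coordinatewise. For a tuple $t$ of $\widehat{\mathcal G}^{\,r}$, define $h(t)$ by the following cases.

1. If $t=(\langle x_i,y_i\rangle)_i$ consists of cells, let $h(t)=\langle g(\bar x),g(\bar y)\rangle$.
2. If $t=(w_Q(x_i,y_i))_i$, for some $Q$, $\bar x$, and $\bar y$, and some coordinate of $t$ is a stub, let $h(t)=w_Q(g(\bar x),g(\bar y))$.
3. Otherwise, let $h(t)$ be any element with $\pi(h(t))=g(\pi(t))$.

Case 2 is well defined. Every coordinate determines its pair $(x_i,y_i)$, and a stub determines $Q$.

In Cases 1 and 2, we have $\pi(t)=(\alpha,\dots,\alpha)$ and $\pi(h(t))=\alpha$. Therefore, for all $t$,

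$$\pi(h(t))=g(\pi(t)).\tag{1}$$

*[Homomorphism].* Let $(t,t')\in\mathit{Lft}$. Then $t=(\langle x_i,y_i\rangle)_i$ and $\pi(t')=\bar x$. By (1), $\pi(h(t'))=g(\bar x)$, so $(h(t),h(t'))\in\mathit{Lft}$. The argument for $\mathit{Rgt}$ is symmetric.

Let $(t,t')\in T_Q$. Then $t=(\langle x_i,y_i\rangle)_i$ and $t'=(w_Q(x_i,y_i))_i$. We claim that $h(t')=w_Q(g(\bar x),g(\bar y))$, which gives $(h(t),h(t'))\in T_Q$.

If $t'$ contains a stub, this is Case 2. Otherwise, every $(x_i,y_i)$ is in $Q^{\mathcal G}$, and $t'=t$. Since $g$ is a homomorphism, $(g(\bar x),g(\bar y))\in Q^{\mathcal H}$. Hence $w_Q(g(\bar x),g(\bar y))$ is the cell $h(t)=h(t')$.

*[Surjectivity].* Every cell of $\widehat{\mathcal H}$ is attained by Case 1, since $g$ is surjective.

For a stub $\langle x,y,Q\rangle$, choose preimages $\bar x$ and $\bar y$ of $x$ and $y$ under $g$. As $(x,y)\notin Q^{\mathcal H}$, some $(x_i,y_i)$ is not in $Q^{\mathcal G}$. So Case 2 maps $(w_Q(x_i,y_i))_i$ to the stub.

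For a plain element $x$, choose $t$ with $g(\pi(t))=x$, which is possible since $g$ and $\pi$ are surjective. By (1), $\pi(h(t))=x\neq\alpha$, and so $h(t)=x$. ∎

**Proof of Lemma 5.** Let $u,v\in X$. The witnesses of $\tau$ for $u$ and $v$ are unique in $\widehat{\mathcal G}$. Since $\mathcal X\models\tau$, we obtain the following fact.

> (∗) The structure $\mathcal X$ contains the cell $c=\langle\pi u,\pi v\rangle$, the tuple $(c,u)$ of $\mathit{Lft}$, and the tuple $(c,v)$ of $\mathit{Rgt}$. For every $Q$, it also contains the element $w_Q(\pi u,\pi v)$ and the tuple $(c,w_Q(\pi u,\pi v))$ of $T_Q$.

This cell is the only possible witness for the translation of the atom $Q(u,v)$. By (∗), it has a $T_Q$-loop in $\mathcal X$ iff $(\pi u,\pi v)\in Q^{\mathcal G}$.

This is the atomic case of the following claim: for all pH formulas $\varphi$ and all tuples $\bar u$ from $X$,

$$\mathcal X\models\widehat\varphi(\bar u)\quad\text{iff}\quad\mathcal G[\pi(X)]\models\varphi(\pi\bar u).$$

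Conjunctions are immediate. Both quantifier cases follow because $\pi$ maps $X$ onto $\pi(X)$. ∎

**Proof of Theorem 2.**

*[Item 1].* Let $\mathcal X$ be a substructure of $\widehat{\mathcal G}$ equivalent to it. Then $\mathcal X\models\tau$. Applying Lemma 5 to both $\mathcal X$ and $\widehat{\mathcal G}$, we obtain, for every pH sentence $\varphi$ over $\sigma$,

$$\mathcal G[\pi(X)]\models\varphi\iff\mathcal X\models\widehat\varphi\iff\widehat{\mathcal G}\models\widehat\varphi\iff\mathcal G\models\varphi.$$

By hypothesis, $\pi(X)=G$. A plain element is its own only preimage under $\pi$, so $X$ contains all plain elements. By (∗), $\mathcal X$ also contains all cells, all stubs, and all tuples of every $T_Q$. In particular, $X$ is the whole domain.

Consider a tuple $(\langle x,y\rangle,u)$ of $\mathit{Lft}$, and choose $v$ with $\pi(v)=y$. By (∗), applied to $u$ and $v$, this tuple belongs to $\mathcal X$. The same argument applies to $\mathit{Rgt}$. Hence $\mathcal X=\widehat{\mathcal G}$.

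*[Item 2].* In $\widehat{\mathcal G}$, we have $\pi(u)=\pi(v)$ iff $\exists c\,(\mathit{Lft}(c,u)\wedge\mathit{Lft}(c,v))$ holds. Moreover, $(\pi u,\pi v)\in Q^{\mathcal G}$ iff the translation of $Q(u,v)$ holds. The same formulas work in $\widehat{\mathcal H}$. An isomorphism between the encodings therefore maps fibers of $\pi$ onto fibers of $\pi$, and induces an isomorphism between $\mathcal G$ and $\mathcal H$. ∎

## D Proofs of Section 6

**Proof of Theorem 3.** By Lemmas 2, 4, and 1, the encodings of all lassos are equivalent. By Lemma 3 and Item 1 of Theorem 2, they are all Q-cores.

Fix $n$. There are $2^{n(n+1)}$ choices for $D$, and we claim that they give non-isomorphic lassos. An isomorphism from $\mathcal L_{n,D}$ to $\mathcal L_{n,D'}$ fixes $0$, because of $I$. It fixes $\omega$, the only element that is an $S$-successor of every element.

If it fixes some $j<n$, then it fixes $j+1$, the only $S$-successor of $j$ other than $\omega$. So it is the identity on $V_n$, and the relation $E$ gives $D=D'$. By Item 2 of Theorem 2, the encodings are pairwise non-isomorphic too.

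The encoding of $\mathcal L_{n,D}$ has $n+2$ plain elements, $(n+3)^2$ cells, and at most $4(n+3)^2$ stubs. This gives the bounds on its size.

In $\mathcal L_{1,\emptyset}$, the relations $I$, $S$, $N$, and $E$ miss $15$, $7$, $3$, and $4$ pairs, respectively. Hence $\mathcal B$ has $3+16+29=48$ elements. ∎

**Proof of Corollary 1.** Let $\mathcal B_1,\dots,\mathcal B_\ell$ be Q-cores equivalent to $\mathcal B$, and let $\mathcal P$ be their product. Every projection of $\mathcal P$ is a surjective homomorphism, so Lemma 1 gives $\mathcal P\equiv\mathcal B$.

The existential closure of the conjunction of all atomic facts of $\mathcal B_i$ is a pH sentence. It holds in $\mathcal B_i$, and therefore in every $\mathcal B_j$. So there are homomorphisms $f_{ij}:\mathcal B_i\to\mathcal B_j$, and we may take $f_{ii}$ to be the identity.

The map $b\mapsto(f_{i1}(b),\dots,f_{i\ell}(b))$ is a homomorphism from $\mathcal B_i$ to $\mathcal P$, and the $i$-th projection is a left inverse of it. Its image therefore induces a copy of $\mathcal B_i$. This copy is equivalent to $\mathcal P$ and has no proper equivalent substructure, so it is a Q-core of $\mathcal P$.

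For Item 1, choose the $\mathcal B_i$ pairwise non-isomorphic, by Theorem 3. For Item 2, take the product of $\mathcal B$ with an arbitrarily large Q-core from the same theorem. ∎
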